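\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\I{{\mathbb I}}
\def\Z{{\mathbb Z}}
\def\EXP{{\rm EXP}}

\title{Jamming and the absence of condensation in the bus route model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the bus route model of O'Loan, Evans and Cates. Buses of density $\rho$ move clockwise, in continuous time, on a circle of $L$ sites, with at most one bus per site. Passengers appear at each bus-free site at rate $\lambda$. A bus enters a bus-free site at rate $1$ if nobody waits there, and at rate $\beta<1$ otherwise, in which case it collects the passengers.

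In simulations with small $\lambda$ and $\rho<1-\beta$, the buses gather into a jam and leave a macroscopic gap. It was conjectured in 1997 that this {\em condensation} disappears as $L\to\infty$ for every $\lambda>0$, and becomes a true phase transition only as $\lambda\to0$. We prove both statements. (a) For every $\lambda>0$ and every density, the steady-state gaps are uniformly integrable as $L\to\infty$, the largest gap is $o(L)$, and the bus speed stays strictly below $\beta$. (b) If $L\to\infty$ and then $\lambda\to0$, the speed converges to $\min(\beta,1-\rho)$. For $\rho<1-\beta$, the circle then separates into platoons of density $1-\beta$ and voids covering the fraction $1-\rho/(1-\beta)$ of the sites.

The proofs use no formula for the stationary distribution. The main tool is a ballot-theorem argument for the growth of a seed, which we take from the work of Shneer and Stolyar on TASEP with holdback and extend to the critical case, where the seed has no drift.
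\end{abstract}

\section{Introduction}

\subsection{The model and motivation}

The bus route model was introduced in \cite{OEC-EPL,OEC}. There are $M$ buses on a circle of $L$ sites, at most one per site, and $\rho=M/L$ is their density. A site without a bus is called a hole. A hole may or may not have passengers. Given $\lambda>0$ and $\beta\in(0,1)$, the system evolves in continuous time as follows:
\begin{itemize}
\item[(a)] a hole without passengers acquires them at rate $\lambda$;
\item[(b)] a bus whose clockwise neighbor is a hole without passengers hops there at rate $1$;
\item[(c)] a bus whose clockwise neighbor is a hole with passengers hops there at rate $\beta$, and the passengers are removed.
\end{itemize}
A site that a bus has just left has no passengers.

The rules describe bus bunching. A bus that falls behind meets more passengers, which delay it further. Similar feedback occurs for particles in a pipe that clogs when the flow stops. In statistical physics the model is a standard example of spontaneous jamming in one dimension: the particles are identical, the rules are local, and there is no built-in bottleneck.

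Two features make the model difficult. Its stationary distribution is not known. Also, the dynamics does not preserve the order of bus positions, since advancing one bus lengthens the gap behind it and so slows down the next bus.

\subsection{Bus speed: ``formal'' and ``typical''}

Let $v$ be the steady-state number of hops per bus per unit time, so that $\rho v$ is the flux. If $\lambda=0$, the passengers eventually disappear and we are left with the totally asymmetric simple exclusion process (TASEP), for which $v\to1-\rho$ as $L\to\infty$. In the terminology of Shneer and Stolyar \cite{SS}, this is the {\em formal} speed. The {\em typical} speed is obtained by viewing the passengers as a rare perturbation, that is, by letting $L\to\infty$ first and $\lambda\to0$ second. The prediction of \cite{OEC-EPL,OEC} is that the typical speed is $\min(\beta,1-\rho)$, with a phase transition at
\[
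\rho_c=1-\beta .
\]

\subsection{Condensation: real or apparent?}

The heuristic behind this prediction is as follows. A bus with a very long gap in front finds passengers at almost every site, and moves at speed $\beta$. The other buses queue behind it, in a platoon whose density $\rho_c$ is that of TASEP with speed $\beta$. If $\rho<\rho_c$, the platoon does not fill the circle, and a gap of length about $(1-\rho/\rho_c)L$ remains. Thus a positive fraction of the holes {\em condenses}.

Simulations with small positive $\lambda$ show this picture. Nevertheless, O'Loan, Evans and Cates argued that it is a finite-size effect. They conjectured that {\em there is no condensation in the limit $L\to\infty$ for any $\lambda>0$, and that the jamming transition appears only as $\lambda\to0$}. Their evidence includes a two-bus calculation and a mean-field approximation, which replaces the model by a zero-range process. A similar replacement underlies the conjectural criterion for phase separation in \cite{KLMST}.

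Such questions are hard to decide numerically, because the finite-size effects can persist up to enormous $L$; see \cite{RSS} for an exactly solvable example. Condensation is well understood for zero-range processes \cite{GSS}, and for exclusion processes in which some particles are permanently slow \cite{KF,Evans,AFGL}. Those results start from product-form stationary distributions. To our knowledge, neither half of the conjecture has been proved for the bus route model itself.

\subsection{Main results and contributions}

Our {\bf main results} hold for every $\beta\in(0,1)$.
\begin{itemize}
\item For a {\bf fixed arrival rate} $\lambda>0$:
\begin{itemize}
\item On all large circles, $\rho\, e^{-C(1+1/\lambda)}\le\beta-v\le\beta\rho$, where $C$ depends only on $\beta$. So the speed has no plateau at the value $\beta$; see Theorem~\ref{th-speed}.
\item There is no condensation at any density. The fraction of sites in gaps longer than $n$ vanishes as $n\to\infty$, uniformly in $L$; see Theorem~\ref{th-ui}.
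\end{itemize}
\item For a {\bf vanishing arrival rate} (see Theorem~\ref{th-typical}):
\begin{itemize}
\item If $\rho\ge\rho_c$, the typical speed is $1-\rho$, and the limiting state is homogeneous.
\item If $\rho<\rho_c$, the typical speed is $\beta$. The limiting state consists of platoons of density $\rho_c$ and of voids, which cover the fraction $1-\rho/\rho_c$ of the circle.
\end{itemize}
\end{itemize}
We do not prove that the speed is a smooth function of $\rho$ for fixed $\lambda$, nor two finer predictions of \cite{OEC-EPL,OEC}. These are stated in Section~\ref{sec-discuss}.

The key idea comes from \cite[Sections 3.2--3.3]{SS}. There, a perturbation plants a small cluster, a ``seed,'' in a configuration about which only the density is known. The seed loses particles through its own independent randomness. If the average inflow is larger than the outflow, a ballot theorem shows that the seed survives from a positive fraction of the starting points, whatever the configuration is.

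In our setting the seed is a gap, and the inflow is the sequence of hops of the bus ahead. To exclude condensation we need the argument when inflow and outflow are {\em equal}. Favorable starting points are then rare, and the seed has to survive an extra outflow as long as it is small. Proposition~\ref{prop-seed} handles this, for an arbitrary trajectory of the bus ahead. It implies that a bus of speed close to $\beta$ opens a large gap behind itself. Since the holes are limited in number, such buses are few. A separate argument shows that they are too few to sustain a condensate.

\subsection{Paper organization}

Section~\ref{sec-model} describes the model as a cycle of queues and constructs the process. Section~\ref{sec-seed} contains the ballot argument for one bus. Section~\ref{sec-fixed} treats fixed $\lambda$, and Section~\ref{sec-small} treats $\lambda\to0$. Open questions are collected in Section~\ref{sec-discuss}. A last-passage estimate is proved in Appendix~\ref{app}.

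\subsection{Basic notation}

We write $a\wedge b=\min(a,b)$, $a\vee b=\max(a,b)$, $a^+=a\vee0$ and $a^-=(-a)^+$. The indicator of an event is $\I\{\cdot\}$, and $\EXP(\mu)$ is the exponential distribution with mean $1/\mu$. We put $\Lambda=1+1/\lambda$. For $h>0$ let
\[
\chi_h(d)=\frac{(d-h)^+}{h}\wedge1,\qquad \psi_h(d)=\int_0^d\chi_h(y)\,dy .
\]
The function $\chi_h$ is non-decreasing and $(1/h)$-Lipschitz, so for all real $d$ and $y$,
\begin{equation}\label{eq-taylor}
\psi_h(d+y)\le\psi_h(d)+\chi_h(d)\,y+y^2/(2h).
\end{equation}

\section{Model}\label{sec-model}

\subsection{Gaps, speed and condensed fraction}

Let $N=L-M$ be the number of holes. We assume $M\ge2$ and $N\ge1$. The process is a finite Markov chain. Any given placement of the buses, with passengers at all holes, can be reached from every state. Hence the stationary distribution is unique, and it is invariant under rotations of the circle.

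Label the buses by $k\in\Z/M\Z$, with bus $k-1$ directly ahead of bus $k$. Gap $k$ consists of the holes between these two buses, and $G_k$ is its size. Let $r_k$ be the current hop rate of bus $k$, and $X_k(t)$ its number of hops in $[0,t]$. Then
\begin{equation}\label{eq-rates}
\beta\,\I\{G_k>0\}\le r_k\le\I\{G_k>0\},\qquad G_k(t)=G_k(0)+X_{k-1}(t)-X_k(t).
\end{equation}
In steady state, the label $0$ is given at time $0$ to a uniformly chosen bus. The labeled process is stationary, and its law is invariant under $k\mapsto k+1$. In particular, $\E G_k=N/M=1/\rho-1$. We study
\[
v=\E r_0,\qquad \gamma(n)=\frac1L\,\E\sum_kG_k\I\{G_k>n\}=\rho\,\E\big[G_0\I\{G_0>n\}\big].
\]
Thus $\gamma(n)$ is the mean fraction of sites lying in gaps longer than $n$. A sequence of systems {\em exhibits condensation} if $\lim_{n\to\infty}\limsup\gamma(n)>0$, where the $\limsup$ is taken along the sequence.

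\subsection{Process construction}

Each gap is a first-in-first-out queue. A hop of bus $k$ serves the first hole of gap $k$, and adds a hole without passengers to gap $k+1$.

Let $\tau_k(i)$ be the time of the $i$-th hop of bus $k$, with $\tau_k(i)=0$ for $i\le0$. The hole served by this hop joins gap $k$ at time
\[
a_k(i)=\tau_{k-1}(i-G_k(0)).
\]
It carries two driving variables: an amount of work $\xi_{k,i}\sim\EXP(1)$, and the time $\zeta_{k,i}\sim\EXP(\lambda)$ until it acquires passengers. These variables are independent of each other and of the initial state, except that we put $\zeta_{k,i}=0$ for holes that have passengers at time $0$. Service starts at time $a_k(i)\vee\tau_k(i-1)$. Work is done at rate $1$ before time $a_k(i)+\zeta_{k,i}$, and at rate $\beta$ afterwards. If $s_{k,i}$ is the resulting service time, then
\begin{equation}\label{eq-rec}
\tau_k(i)=\big(\tau_{k-1}(i-G_k(0))\vee\tau_k(i-1)\big)+s_{k,i}.
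\end{equation}
By the memoryless property, this is the bus route model. For every hole,
\begin{equation}\label{eq-service}
(\xi-\zeta)/\beta\le s\le\xi/\beta,\qquad s=\xi/\beta\ \text{ if the hole waits at least $\zeta$ before service.}
\end{equation}

\begin{lemma}\label{lem-simple}
(i) For any initial state, $\E X_k(t)^2\le t+t^2$.

(ii) The times $\tau_0(i)$, $i\le N-G_1(0)$, are determined by the initial state and the driving variables of the buses other than bus $1$.

(iii) $v\ge\beta(1-\rho)$.

(iv) In steady state, the probability that a given site has a bus and the next site has passengers is at most $\lambda/\beta$.
\end{lemma}

{\em Proof.} (i) Since $r_k\le1$, $X_k(t)$ is dominated by a Poisson variable with mean $t$.

(ii) Iterate \eqref{eq-rec} through the buses $0,-1,\ldots,2-M$. Bus $1-M\equiv1$ enters only through hops with index at most $i-(N-G_1(0))\le0$.

(iii) Replacing every $s$ in \eqref{eq-rec} by $\xi/\beta$ can only delay the hops. The result is TASEP with rate $\beta$. Its stationary distribution is uniform, so its speed is $\beta N/(L-1)$.

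(iv) Passengers appear at a site at rate at most $\lambda$. They are removed at rate $\beta$ times the probability in question, and the two rates are equal. $\Box$

\section{One bus behind an arbitrary leader}\label{sec-seed}

In this section we consider a single queue. Consecutive holes $x=0,1,\ldots,n$ arrive at arbitrary {\em deterministic} times $a_0\le\cdots\le a_n$. They carry independent variables $\xi_x\sim\EXP(1)$ and $\zeta_x\sim\EXP(\lambda)$. Let $U_x$ be the time that hole $x$ waits before service, with $U_0\ge0$ arbitrary and fixed. Then
\[
U_{x+1}=\big(U_x+s_x-(a_{x+1}-a_x)\big)^+ .
\]
We compare $U$ with the walk
\[
Z_j=\frac1\beta\sum_{x<j}\xi_x-(a_j-a_0),\qquad 0\le j\le n,
\]
which describes a bus that is always busy and always meets passengers.

\subsection{A version of the ballot theorem}

Call $u\in\{0,\ldots,n-1\}$ a {\em ballot point} if $Z_j\ge Z_u$ for all $u\le j\le n$. The next lemma is a non-cyclic form of the classical count behind the ballot theorems in \cite{Takacs} and \cite{SS}.

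\begin{lemma}\label{lem-ballot}
Suppose $Z_{j+1}-Z_j\le b$ for all $j$, and $Z_n>y>0$. Then there are at least $y/b$ ballot points $u$ with $Z_u\le y$.
\end{lemma}

{\em Proof.} For $y'\in[0,y]$, let $u$ be the last index with $Z_u\le y'$. It is a ballot point, and $Z_u\le y'<Z_{u+1}\le Z_u+b$. So the intervals $[Z_u,Z_u+b)$, taken over such ballot points, cover $[0,y]$. $\Box$

\subsection{Survival of a seed}

Let $p_u$ be the probability that $u$ is a ballot point. The queue may shrink even after a ballot point, because some holes are served before passengers arrive. The following lemma shows that preventing this is not much more costly.

\begin{lemma}\label{lem-escape}
For each $u<n$ there is an event $F_u$, determined by $(\xi_x,\zeta_x)_{x\ge u}$, such that
\[
\P(F_u)\ge e^{-13\Lambda}p_u^{5/4},\qquad\text{and on $F_u$,}\quad U_j\ge U_u+1\ \text{ for all } u<j\le n.
\]
\end{lemma}

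{\em Proof.} Put $f_i=(2/\lambda)\log(2+\lambda i)$, and let $F_u=F^\zeta\cap F^\xi$, where
\begin{align*}
F^\zeta&=\{\zeta_{u+i}\le f_i\ \text{ for } 0\le i<n-u\},\\
F^\xi&=\{Z_{u+i}-Z_u\ge f_i+f_0/\beta+1\ \text{ for } 1\le i\le n-u\}.
\end{align*}
On $F_u$ we have, for $1\le i\le n-u$,
\[
U_{u+i}\ge U_u+Z_{u+i}-Z_u-f_0/\beta\ge U_u+f_i+1 .
\]
For $i=1$ this follows from the first inequality in \eqref{eq-service}. If it holds for some $i<n-u$, then $U_{u+i}\ge\zeta_{u+i}$. Hence $s_{u+i}=\xi_{u+i}/\beta$, and it holds for $i+1$.

The events $F^\zeta$ and $F^\xi$ are independent, and
\begin{equation}\label{eq-Fzeta}
\P(F^\zeta)\ge\prod_{i\ge0}\big(1-(2+\lambda i)^{-2}\big)\ge\exp\Big(-2\sum_{i\ge0}(2+\lambda i)^{-2}\Big)\ge e^{-1/2-1/\lambda}.
\end{equation}

To estimate $\P(F^\xi)$, we bend the barrier by a change of measure and apply H\"older's inequality. This device is known from persistence problems; cf.\ \cite{AD}. Let $\eta_l=(10+\lambda l/4)^{-1}$ for $l\ge0$. Take new independent variables $B_l$, equal to $0$ with probability $1-\eta_l$ and distributed as $\EXP(1-\eta_l)$ otherwise. Laplace transforms give
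\[
\xi_{u+l}+B_l\sim\EXP(1-\eta_l),\qquad \E e^{-B_l}=1-\frac{\eta_l}{2-\eta_l}\le e^{-\eta_l/2}.
\]
Thus $\exp\sum_{l<i}(\eta_l/2-B_l)$ is a supermartingale in $i$. With probability at least $1-e^{-1}>1/2$ it never exceeds $e$, and then, for all $i$,
\[
\frac1\beta\sum_{l<i}B_l\ge\frac12\sum_{l<i}\eta_l-1\ge\frac2\lambda\log\Big(1+\frac{\lambda i}{40}\Big)-1\ge f_i-\frac8\lambda-1 .
\]
Let $F'=\{Z_{u+i}-Z_u\ge f_i-8/\lambda-1\text{ for }1\le i\le n-u\}$. Let $\tilde\P$ be the law under which the $\xi_{u+l}$, $0\le l<n-u$, are independent $\EXP(1-\eta_l)$. Adding $B_l$ to $\xi_{u+l}$ realizes $\tilde\P$, so $\tilde\P(F')\ge p_u/2$.

Since $\eta_l\le1/10$, the density $R=d\tilde\P/d\P$ satisfies
\[
\E R^5=\prod_l\frac{(1-\eta_l)^5}{1-5\eta_l}\le\prod_l(1+20\eta_l^2)\le e^{1/5+8/\lambda}.
\]
By H\"older's inequality, $\tilde\P(F')\le(\E R^5)^{1/5}\P(F')^{4/5}$. Therefore
\begin{equation}\label{eq-Fprime}
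\P(F')\ge(p_u/2)^{5/4}e^{-1/20-2/\lambda}.
\end{equation}
Finally, let $c=\beta(8/\lambda+2)+f_0\le2+10/\lambda$. Increasing $\xi_u$ by $c$ maps $F'$ into $F^\xi$. By the memoryless property, $\P(F^\xi)\ge e^{-c}\,\P(F')$. Together with \eqref{eq-Fzeta} and \eqref{eq-Fprime}, this gives $\P(F_u)\ge e^{-4-13/\lambda}p_u^{5/4}$. $\Box$

\begin{proposition}\label{prop-seed}
For all $n\ge3$, all arrival times and all $U_0$,
\[
\P\{U_n<Z_n-n^{1/3}\}\le\frac8\beta\,e^{14\Lambda}(\log n)^2\,n^{-1/12}.
\]
\end{proposition}

{\em Proof.} Fix an integer $i\ge0$. On $\{U_u\in[i,i+1)\}\cap F_u$, the index $u$ is the last visit of $U$ to $[i,i+1)$. So these events are disjoint for different $u$. Since $U_u$ is independent of $F_u$, Lemma~\ref{lem-escape} gives
\[
\sum_{u<n}\P\{U_u\in[i,i+1)\}\,p_u^{5/4}\le e^{13\Lambda}.
\]
Let $\ell=\lceil(2/\lambda)\log n\rceil$, and call a ballot point $u$ {\em low} if $U_u<\ell$. Whether $u$ is a ballot point is also independent of $U_u$, and $p_u\le1/n+n^{1/4}p_u^{5/4}$. Summing over $i<\ell$, we get
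\begin{equation}\label{eq-low}
\E\,\#\{\text{low ballot points}\}\le1+\ell\,n^{1/4}e^{13\Lambda}\le3\Lambda e^{13\Lambda}n^{1/4}\log n .
\end{equation}

Outside an event of probability at most $2/n$, we have $\xi_x\le2\log n$ and $\zeta_x\le\ell$ for all $x<n$. Assume this, and assume $U_n<Z_n-n^{1/3}$. Then $Z_n>n^{1/3}$. By Lemma~\ref{lem-ballot}, there are at least $\beta n^{1/3}/(2\log n)$ ballot points $u$ with $Z_u\le n^{1/3}$.

All of them are low. Indeed, if $U_u\ge\ell$, then \eqref{eq-service} and induction give $U_j\ge U_u+Z_j-Z_u\ge\ell$ for $u\le j\le n$, and so $U_n\ge Z_n-n^{1/3}$. The claim now follows from \eqref{eq-low}, Markov's inequality and $\Lambda\le e^\Lambda$. $\Box$

\begin{lemma}\label{lem-wait}
There are an absolute constant $c_0>0$ and a constant $C_1=C_1(\beta)\ge3$ such that, for $n\ge n_0:=e^{C_1\Lambda}$, all arrival times and all $U_0$,
\[
\P\big\{U_n\ge(n+3\sqrt n)/\beta-(a_n-a_0)\big\}\ge c_0 .
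\]
\end{lemma}

{\em Proof.} By the central limit theorem, there is $c_0>0$ such that $\P\{\sum_{x<n}\xi_x\ge n+4\sqrt n\}\ge2c_0$ for large $n$. If $C_1$ is large, then $e^{14\Lambda}\le n^{1/24}$ for $n\ge n_0$, and the bound in Proposition~\ref{prop-seed} is at most $c_0$. It remains to note that $n^{1/3}\le\sqrt n/\beta$. $\Box$

\section{Fixed arrival rate}\label{sec-fixed}

From now on the process is stationary, unless an initial state is specified. For an integer $T\ge1$, the observed speed of bus $0$ and its deficit are
\[
V_T=X_0(T)/T,\qquad \Delta_T=(\beta-V_T)^+ .
\]
Note that $\E V_T=v$ and $\E V_T^2\le2$.

\subsection{Fast buses are rare}

\begin{proposition}\label{prop-rare}
There is $C_2=C_2(\beta)>0$ such that, with $K=e^{C_2\Lambda}$, for all integers $1\le T\le N/2$,
\begin{equation}\label{eq-rare}
\E\,\frac1{\Delta_T+T^{-1/3}}\le\frac K\rho .
\end{equation}
Consequently,
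\begin{equation}\label{eq-over}
\E(V_T-\beta)^+\le(2K/\rho)^{1/2}\,T^{-1/6}.
\end{equation}
\end{proposition}

{\em Proof.} Let $\mathcal G$ be the $\sigma$-algebra generated by the initial state and the driving variables of all buses except bus $1$. Let $\Omega_0=\{G_1(0)\le N/2\}$, so that $\P(\Omega_0^c)\le2/M$. Put
\[
m=X_0(T)\wedge\lceil\beta T\rceil,\qquad a_x=\tau_0(x)\ \ (1\le x\le m),\qquad \delta=\Delta_T+T^{-1/3},\qquad n=\lfloor(\beta/\delta)^2\rfloor .
\]
We have $\Delta_T=(\beta-m/T)^+$ and $\lceil\beta T\rceil\le N/2$. By Lemma~\ref{lem-simple}(ii), on $\Omega_0$ all these quantities are $\mathcal G$-measurable. So, given $\mathcal G$, the holes that join gap $1$ at times $a_1,\ldots,a_m$ form a queue of the type studied in Section~\ref{sec-seed}. Let $U_x$ be their waiting times.

Consider the event $\Omega_0\cap\{n\ge n_0\}$. On it, $9\le n\le\beta^2T^{2/3}$ and $\delta\le\beta/\sqrt n$. Hence
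\[
(n+3\sqrt n)/\beta\le T,\qquad m-n\ge(\beta-\delta)T\ge\beta(1-n^{-1/2})T .
\]
For $n<x\le m$, apply Lemma~\ref{lem-wait} to the holes $x-n,\ldots,x$, conditionally on $\mathcal G$ and $U_{x-n}$. We obtain
\[
\E[U_x\wedge T\mid\mathcal G]\ge c_0\big((n+3\sqrt n)/\beta-(a_x-a_{x-n})\big).
\]
Hole $x$ spends at least $U_x\wedge T$ time units in gap $1$ during $[0,2T]$. Also, $\sum_{n<x\le m}(a_x-a_{x-n})\le nT$. Therefore
\[
\E\Big[\int_0^{2T}G_1(t)\,dt\ \Big|\ \mathcal G\Big]\ge c_0T\big((1-n^{-1/2})(n+3\sqrt n)-n\big)=c_0T(2\sqrt n-3)\ge c_0T\sqrt n .
\]
The integral has mean $2TN/M$. On $\Omega_0^c$ we use the bound $\sqrt n\le T\le N/2$. Altogether,
\[
\E\,\frac\beta\delta\le1+\E\sqrt n\le1+\sqrt{n_0}+\Big(\frac2{c_0}+1\Big)\frac NM .
\]
Since $1+N/M=1/\rho$, this proves \eqref{eq-rare}. In particular, $\P\{V_T\ge\beta\}\le KT^{-1/3}/\rho$, and \eqref{eq-over} follows by the Cauchy--Schwarz inequality. $\Box$

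\subsection{A condensate needs fast buses}

A region with very large gaps loses holes at a rate close to $\beta$ or higher. In steady state, it must be refilled equally fast. We make this precise with an exponential transform of the bus positions, similar to the one in \cite{Gartner}.

\begin{lemma}\label{lem-feed}
Let $A\ge64\vee(N/M)$, $\theta=(\log A)/A$, $h\ge A$ and $T\ge1$. Then
\[
\frac\theta A\,\E(G_0-A-2h)^+\le\E(V_T-\beta+2\theta)^++\frac{3T}h .
\]
\end{lemma}

{\em Proof.} Write $\chi=\chi_h$ and $\psi=\psi_h$. Define the excess of holes behind bus $k$ by
\[
D_k=\frac1\theta\log\sum_{j=0}^{M-1}\exp\big(\theta(G_{k+1}+\cdots+G_{k+j}-Aj)\big)\ge0 .
\]

{\em Step 1: balance in space.} We have $e^{\theta(G_k-A+D_k)}=e^{\theta D_{k-1}}-1+e^{\theta(N-AM)}$, so $D_{k-1}\ge D_k+G_k-A$. Considering the cases $D_k>2h$ and $D_k\le2h$ separately, we get
\[
(D_{k-1}-2h)^+\ge(D_k-2h)^+-A\,\I\{D_k>2h\}+(G_k-A-2h)^+ .
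\]
The variables $D_{k-1}$ and $D_k$ have the same distribution. Hence
\begin{equation}\label{eq-space}
\E(G_0-A-2h)^+\le A\,\P\{D_0>2h\}\le A\,\E\chi(D_0).
\end{equation}

{\em Step 2: balance in time.} Let $D=D_0$, and let $\pi_j$ be the share of the $j$-th term in the sum defining $D$. A hop of bus $0$ increases $D$ by at most $1$. A hop of bus $j\in\{1,\ldots,M-1\}$ multiplies the $j$-th term by $e^{-\theta}$ and leaves the other terms unchanged. So it decreases $D$ by
\[
d_j=-\theta^{-1}\log\big(1-\pi_j(1-e^{-\theta})\big)\in[(1-\theta/2)\pi_j,\ \pi_j].
\]
If $G_j=0$, then $\pi_j=\pi_{j-1}/A$. If $\chi(D)>0$, then $\pi_0=e^{-\theta D}\le1/A$. So, when $\chi(D)>0$, \eqref{eq-rates} and $\log A\ge4$ give
\[
\sum_{j=1}^{M-1}r_jd_j\ge\beta(1-\theta/2)(1-2/A)\ge\beta-\theta .
\]
The mean drift of $\psi(D)$ is zero in steady state. By \eqref{eq-taylor} and $\sum_jd_j^2\le1$,
\[
0\le\E[\chi(D)r_0]-(\beta-\theta)\,\E\chi(D)+1/h .
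\]
For $t\le T$ we have $D(t)\le D(0)+X_0(T)$, and therefore
\[
\E[\chi(D)r_0]=\frac1T\,\E\int_0^T\chi(D(t-))\,dX_0(t)\le\E[\chi(D(0))V_T]+\frac{2T}h .
\]
The last two displays give $\theta\,\E\chi(D)\le\E[\chi(D(0))(V_T-\beta+2\theta)]+3T/h$. Now use $0\le\chi\le1$ and \eqref{eq-space}. $\Box$

\subsection{Fixed arrival rate: Main results}

\begin{theorem}\label{th-speed}
Let $K=e^{C_2(1+1/\lambda)}$ be as in Proposition~\ref{prop-rare}. If $N\ge(8K/\rho)^9$, then
\[
\frac\rho{2K}\le\beta-v\le\beta\rho .
\]
\end{theorem}

{\em Proof.} The upper bound is Lemma~\ref{lem-simple}(iii). For the lower bound, take $T=\lfloor N/2\rfloor\ge N/3$. By \eqref{eq-rare}, Jensen's inequality and \eqref{eq-over},
\[
\beta-v=\E\Delta_T-\E(V_T-\beta)^+\ge\frac\rho K-T^{-1/3}-\Big(\frac{2K}\rho\Big)^{1/2}T^{-1/6}\ge\frac\rho{2K}.\qquad\Box
\]

\begin{theorem}\label{th-ui}
Fix $\lambda>0$, $\beta\in(0,1)$ and $\rho_0>0$. Then
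\[
\lim_{n\to\infty}\ \sup_{L,M:\ M/L\ge\rho_0}\gamma(n)=0 .
\]
Thus there is no condensation at any positive density. In particular, $L^{-1}\E\max_kG_k\to0$ as $L\to\infty$ with $M/L\ge\rho_0$.
\end{theorem}

{\em Proof.} Suppose the first claim fails. Since $\gamma(2n)\le2\,\E(G_0-n)^+$, there is $\mu>0$ with the following property: for every $n$, some circle with $M/L\ge\rho_0$ has $\E(G_0-n)^+\ge\mu$. Such a circle has $N>n$.

Let $A_j=2^j$ and $\theta_j=(\log A_j)/A_j$. Fix $j_0\ge6$ with $A_{j_0}\ge1/\rho_0$, and take any $j_1>j_0$. Choose $T$, and then $h\ge T\vee A_{j_1}$, so large that
\[
T^{-1/3}\le\theta_{j_1},\qquad (2K/\rho_0)^{1/2}T^{-1/6}+\frac{3T}h\le\frac{\mu\theta_{j_1}}{2A_{j_1}} .
\]
Then choose a circle as above, for $n=A_{j_1}+2h$. It has $N>2T$, so Proposition~\ref{prop-rare} applies. Note that
\[
(V_T-\beta+2\theta_j)^+\le2\theta_j\,\I\{\Delta_T<2\theta_j\}+(V_T-\beta)^+ .
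\]
Hence Lemma~\ref{lem-feed} and \eqref{eq-over} give
\begin{equation}\label{eq-many}
\P\{\Delta_T<2\theta_j\}\ge\frac\mu{4A_j},\qquad j_0\le j\le j_1 .
\end{equation}
On the other hand, $\theta_{j+1}\le\frac23\theta_j$, so the following sum is at most three times its largest term:
\[
\sum_{j=j_0}^{j_1}\frac{\I\{\Delta_T<2\theta_j\}}{\theta_j}\le\frac9{\Delta_T+T^{-1/3}} .
\]
Taking expectations and using \eqref{eq-many} and \eqref{eq-rare}, we obtain
\[
\frac\mu{4\log2}\sum_{j=j_0}^{j_1}\frac1j\le\frac{9K}{\rho_0}.
\]
This is false for large $j_1$, which proves the first claim. The last claim follows from $L^{-1}\E\max_kG_k\le n/L+\gamma(n)$. $\Box$

\section{Vanishing arrival rate}\label{sec-small}

In this section $\beta$ is fixed, and we consider a sequence of systems with
\begin{equation}\label{eq-regime}
\lambda\to0,\qquad L\to\infty,\qquad M/L\to\bar\rho\in(0,1).
\end{equation}
We denote by $\nu_y$ the Bernoulli product measure of density $y$ on $\{0,1\}^\Z$.

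\subsection{Some preliminary facts}

Extend the steady-state bus configuration periodically to an element of $\{0,1\}^\Z$. By compactness, its law converges along subsequences.

\begin{lemma}\label{lem-limit}
Every subsequential limit has the form $\int\nu_y\,Q(dy)$, where $Q$ is a probability measure on $[0,1]$ with mean $\bar\rho$. Let $z$ be a random variable such that $1-z$ has law $y\,Q(dy)/\bar\rho$. Along the same subsequence, $v\to\E z$. Moreover, the finite-dimensional distributions of $(G_k)$ converge to those of a sequence which, given $z$, is i.i.d.\ with $\P\{G_k=g\mid z\}=(1-z)z^g$, $g\ge0$.
\end{lemma}

{\em Proof.} The limit is translation invariant. Apply the generator of our process, and that of TASEP, to a local function of the bus configuration. By Lemma~\ref{lem-simple}(iv), the steady-state means of the results differ by $O(\lambda)$. So the limit is invariant for TASEP on $\Z$. By Liggett's theorem \cite[Theorem VIII.3.9(a)]{Liggett}, every translation invariant stationary distribution of TASEP is a mixture of the $\nu_y$.

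The probability that finitely many consecutive gaps take given values is $L/M$ times the probability of a cylinder event. This gives the limit law of the gaps. Finally, $v=\P\{G_0>0\}-O(\lambda)$, again by Lemma~\ref{lem-simple}(iv). $\Box$

We interpret $z$ as the local speed around a typical bus. Next, let $S_0=0$ and
\[
S_j=G_0+G_{-1}+\cdots+G_{1-j},\qquad j\ge1 .
\]
The following estimate is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem-lpp}
Let $0<w<\beta$, $A=w/(1-w)$ and $0<\epsilon<w/2$. There exist $\theta,t,\lambda_0>0$ and an integer $J$ such that, for $\lambda\le\lambda_0$, $M>J$ and every initial state,
\[
\E e^{-\theta X_0(t)}\le\frac{e^{-\theta(w-2\epsilon)t}}{J+1}\sum_{j=0}^Je^{\theta(Aj-S_j(0))}.
\]
\end{lemma}

\subsection{Lower bound on the local speed}

\begin{proposition}\label{prop-lower}
In Lemma~\ref{lem-limit}, $z\ge\beta\wedge(1-\bar\rho)$ with probability $1$.
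\end{proposition}

{\em Proof.} Fix $0<w<\beta\wedge(1-\bar\rho)$. Take $\epsilon,A,\theta,t$ as in Lemma~\ref{lem-lpp}, and integers $n,\ell\ge1$. Far enough along the sequence, that lemma applies and $A<N/M$. Therefore
\[
D_k=\frac1\theta\log\sum_{j=0}^\infty\exp\big(\theta(Aj-G_k-\cdots-G_{k+1-j})\big)
\]
is finite. This variable now measures the shortage of holes ahead of bus $k$. We will show that, where it is large, the mean speed is at least about $w$ and the mean gap is at most about $A$. Write $\chi=\chi_h$ and $\psi=\psi_h$, with $h$ large. The constants in the terms $O(1/h)$ below may depend on $w,\epsilon,n,\ell$, but they are uniform along the sequence.

{\em Step 1: balance in time.} Let $\pi_j=e^{\theta(Aj-S_j(0)-D_0(0))}$, so that $\sum_j\pi_j=1$. By \eqref{eq-rates},
\[
D_0(s)-D_0(0)=X_0(s)-Y(s),\qquad Y(s)=-\frac1\theta\log\sum_j\pi_je^{-\theta X_{-j}(s)} .
\]
We have $0\le Y(s)\le\sum_j\pi_jX_{-j}(s)$. So $\E(D_0(s)-D_0(0))^2\le2(t+t^2)$ for $s\le t$.

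Condition on the initial state, and apply Lemma~\ref{lem-lpp} to each bus $-j$. The conditional mean of $e^{-\theta Y(t)}$ is then at most
\[
\frac{e^{-\theta(w-2\epsilon)t}}{J+1}\sum_{j\ge0}\sum_{i=0}^J\pi_{j+i}\le e^{-\theta(w-2\epsilon)t}.
\]
By Jensen's inequality, the conditional mean of $Y(t)$ is at least $(w-2\epsilon)t$. Stationarity of $\psi(D_0)$, \eqref{eq-taylor} and \eqref{eq-rates} now give
\begin{align*}
(w-2\epsilon)t\,\E\chi(D_0)&\le\E[\chi(D_0(0))X_0(t)]+O(1/h)\\
&\le\int_0^t\E[\chi(D_0(0))\I\{G_0(s)>0\}]\,ds+O(1/h).
\end{align*}
Replacing $D_0(0)$ by $D_0(s)$ in the integral changes it by $O(1/h)$. Thus
\begin{equation}\label{eq-speedloc}
\E[\chi(D_0)\I\{G_0>0\}]\ge(w-2\epsilon)\,\E\chi(D_0)-O(1/h).
\end{equation}

{\em Step 2: balance in space.} We use the identity $e^{\theta D_1}=1+e^{\theta(D_0+A-G_1)}$. If $D_0\ge h/2$, it gives $D_1\le D_0+A-(G_1\wedge n)+O(1/h)$. If $D_0<h/2$ and $h$ is large, it gives $\psi(D_1)=0$. In both cases, by \eqref{eq-taylor},
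\[
\psi(D_1)-\psi(D_0)\le\chi(D_0)\big(A-(G_1\wedge n)\big)+O(1/h).
\]
The left side has mean zero, so
\begin{equation}\label{eq-gaploc}
\E[\chi(D_0)(G_1\wedge n)]\le A\,\E\chi(D_0)+O(1/h).
\end{equation}
The same identity shows that $|D_1-D_0|\le G_1+A+\theta^{-1}\log2$. Hence $\E|\chi(D_k)-\chi(D_0)|=O(1/h)$ for $|k|\le\ell$. By invariance under relabeling, \eqref{eq-speedloc} and \eqref{eq-gaploc} therefore hold with any $G_k$, $1\le k\le\ell$, in place of $G_0$ and $G_1$.

{\em Step 3: passage to the limit.} Let
\[
f(g)=(1-w)^2(g\wedge n)-\I\{g>0\}+w^2,\qquad \bar f=\frac1\ell\sum_{k=1}^\ell f(G_k).
\]
Since $(1-w)^2A=w-w^2$, Steps 1 and 2 give $\E[\chi(D_0)\bar f]\le2\epsilon+O(1/h)$. For every $j$ we have $D_0\ge Aj-S_j$. Consequently,
\[
\E\big[\bar f^{\,+}\,\I\{Aj-S_j\ge2h\}\big]-\E\bar f^{\,-}\le2\epsilon+O(1/h).
\]
The left side involves bounded functions of finitely many gaps, so the inequality also holds for the limit law in Lemma~\ref{lem-limit}. Under that law, $S_j/j\to z/(1-z)$, which is less than $A$ on $\{z<w\}$. Letting $j\to\infty$, $h\to\infty$, $\epsilon\to0$ and $\ell\to\infty$, in this order, we get
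\[
\E\big[\Phi_n(z)^+\I\{z<w\}\big]\le\E\,\Phi_n(z)^-,\qquad\text{where }\Phi_n(z)=\E[f(G_0)\mid z]\ge-1 .
\]
As $n\to\infty$,
\[
\Phi_n(z)\uparrow(1-w)^2\frac z{1-z}-z+w^2=\frac{(z-w)^2}{1-z}.
\]
The limit is non-negative, and it is positive on $\{z<w\}$. Hence $\P\{z<w\}=0$. $\Box$

\subsection{Vanishing arrival rate: Main result}

\begin{theorem}\label{th-typical}
Assume \eqref{eq-regime}, and recall that $\rho_c=1-\beta$.

(i) If $\bar\rho\ge\rho_c$, then $v\to1-\bar\rho$, the law of the bus configuration converges to $\nu_{\bar\rho}$, and there is no condensation.

(ii) If $\bar\rho<\rho_c$ and $\lambda\log L\to\infty$, then $v\to\beta$, and the law of the bus configuration converges to
\[
\frac{\bar\rho}{\rho_c}\,\nu_{\rho_c}+\Big(1-\frac{\bar\rho}{\rho_c}\Big)\nu_0 .
\]
Moreover, $\lim_{n\to\infty}\lim\gamma(n)=1-\bar\rho/\rho_c$, where the inner limit is taken along the sequence.

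Consequently, the typical speed is $\beta\wedge(1-\bar\rho)$, in the sense that
\[
\lim_{\lambda\to0}\ \limsup_{L\to\infty,\ M/L\to\bar\rho}\ \big|v-\big(\beta\wedge(1-\bar\rho)\big)\big|=0 .
\]
\end{theorem}

{\em Proof.} Consider any subsequential limit, as in Lemma~\ref{lem-limit}.

In case (i), Proposition~\ref{prop-lower} shows that $Q$ is supported on $[0,\bar\rho]$. Its mean is $\bar\rho$, so it is concentrated at $\bar\rho$, and $z=1-\bar\rho$.

In case (ii), the condition of Theorem~\ref{th-speed} holds eventually, so $\E z=\lim v\le\beta$. By Proposition~\ref{prop-lower}, $z=\beta$ with probability $1$. So $Q$ is supported on $\{0,\rho_c\}$, and its mean determines the two weights.

In both cases the limit does not depend on the subsequence. Since $\gamma(n)=1-\rho-\rho\,\E[G_0\I\{G_0\le n\}]$, Lemma~\ref{lem-limit} gives
\[
\lim_{n\to\infty}\lim\gamma(n)=1-\bar\rho-\frac{\bar\rho z}{1-z}=1-\frac{\bar\rho}{1-z}.
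\]
Finally, if the last claim failed, we could select a sequence that satisfies \eqref{eq-regime} and $\lambda\log L\to\infty$ but contradicts (i) or (ii). $\Box$

\section{Discussion and further conjectures}\label{sec-discuss}

\subsection{Shorter circles}

For $\rho<\rho_c$, Theorems~\ref{th-ui} and \ref{th-typical} show that the limits $n\to\infty$ and $\lambda\to0$ do not commute. When $\lambda$ is small, a fraction close to $1-\rho/\rho_c$ of a large circle lies in long gaps. The lengths of these gaps, seen from a typical site, diverge as $\lambda\to0$ but remain tight as $L\to\infty$.

Our proof that the speed drops to $\beta$ needs $L$ to be exponentially large in $1/\lambda$. The reason is that a seed has to appear and survive before its influence travels around the circle. The heuristics of \cite{OEC-EPL,OEC} suggest that a much weaker condition suffices.

\begin{conjecture}
Theorem~\ref{th-typical}(ii) holds whenever $\lambda L\to\infty$.
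\end{conjecture}

\subsection{Sharpness of the crossover}

For $\rho<\rho_c$ and large $L$, we have shown that $\beta-v$ vanishes as $\lambda\to0$, but not faster than exponentially in $1/\lambda$. In \cite{OEC} the crossover at small $\lambda$ is predicted to be exponentially sharp, which suggests that our lower bound has the right form.

\begin{conjecture}
For each $\lambda>0$, the limit of $v$ as $L\to\infty$ exists and is a smooth function of $\rho\in(0,1)$. For $\rho<\rho_c$ and small $\lambda$, it is at least $\beta-e^{-c/\lambda}$, for some $c=c(\beta,\rho)>0$.
\end{conjecture}

\appendix
\section{Proof of Lemma~\ref{lem-lpp}}\label{app}

The proof uses the standard last-passage representation of exclusion processes; cf.\ \cite{Sep}. We need the following form of Burke's theorem \cite[Section 4]{BCS}. Put independent weights on $\{0,1,\ldots\}^2$: zero at the origin, $\EXP(w)$ at the other points $(i,0)$, $\EXP(1-w)$ at the other points $(0,l)$, and $\EXP(1)$ elsewhere. Let $\Gamma(i,l)$ be the largest weight of an up-right path from the origin to $(i,l)$. Then, for each $i$, the increments $\Gamma(i,l)-\Gamma(i,l-1)$, $l\ge1$, are i.i.d.\ $\EXP(1-w)$. In particular, $\Gamma(i,l)$ is a sum of $i$ i.i.d.\ $\EXP(w)$ variables plus a sum of $l$ i.i.d.\ $\EXP(1-w)$ variables. The two sums are dependent.

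Take $t\ge1$, to be chosen later, and let $J=\lceil t/A\rceil$. Write $S_j=S_j(0)$ and
\[
n=\Big\lfloor(w-\epsilon)t+\min_{0\le j\le J}(S_j-Aj)\Big\rfloor .
\]
Then $n\le t$ and $n<S_J$. We claim that, for some $\theta=\theta(w,\epsilon)>0$,
\begin{equation}\label{eq-claim}
\P\{X_0(t)<n\}\le\delta:=2Je^{-\theta t}+\lambda Jt^2 .
\end{equation}

We may assume $n\ge1$. Let $\mathcal R=\{(j,x):0\le j<J,\ S_j<x\le n\}$, where $(j,x)$ stands for hop number $x-S_j$ of bus $-j$. Since $M>J$, these hops are distinct. By \eqref{eq-rec}, their times satisfy
\[
\sigma(j,x)=\big(\sigma(j+1,x)\vee\sigma(j,x-1)\big)+s(j,x),
\]
where $s(j,x)$ is the service time, and $\sigma=0$ outside $\mathcal R$.

Call $(j,x)$ {\em initial} if $x\le S_{j+1}$, that is, if the hole is already in gap $-j$ at time $0$. Let $\sigma'$ solve the same recursion, with $s$ replaced by $\xi/\beta$ at initial points and by $\xi$ at the other points. The maximum of $\sigma'$ on $\mathcal R$ is $\sigma'(0,n)$. Suppose that $\sigma'(0,n)\le t$, and that $\zeta>t$ at all non-initial points. Then $\sigma\le\sigma'$ by induction, because each non-initial service ends before passengers arrive. Since $|\mathcal R|\le Jt$,
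\[
\P\{X_0(t)<n\}\le\P\{\sigma'(0,n)>t\}+\lambda Jt^2 .
\]

Now, $\sigma'(0,n)$ is the largest weight of a path in $\mathcal R$ that ends at $(0,n)$ and whose steps increase $x$ or decrease $j$. A path starting in row $j$ has $x>S_j$ throughout, so it meets initial points only in that row. Since $w<\beta$, the largest weight of such a path is stochastically dominated by $\Gamma(n-S_j,j)$. This variable has mean
\[
\frac{n-S_j}w+\frac j{1-w}=\frac{n-S_j+Aj}w\le t-\epsilon t .
\]
Its two sums have at most $t$ and $t/A$ terms, respectively. By the Chernoff bound, there is $\theta=\theta(w,\epsilon)>0$ such that each sum exceeds its mean by $\epsilon t/2$ with probability at most $e^{-\theta t}$. A union bound over $j$ proves \eqref{eq-claim}.

It follows from \eqref{eq-claim} that
\[
\E e^{-\theta X_0(t)}\le\delta+e^{-\theta n}\le\big(\delta+e^{\theta-\theta(w-\epsilon)t}\big)\sum_{j=0}^Je^{\theta(Aj-S_j)},
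\]
because the term with $j=0$ equals $1$. Choose $t$ large, and then $\lambda_0$ small. For $\lambda\le\lambda_0$, the factor in front of the sum is then at most $e^{-\theta(w-2\epsilon)t}/(J+1)$. $\Box$

\begin{thebibliography}{99}

\bibitem{AFGL} E.~D. Andjel, P.~A. Ferrari, H.~Guiol and C.~Landim. Convergence to the maximal invariant measure for a zero-range process with random rates. {\em Stochastic Process. Appl.} 90 (2000), 67--81.

\bibitem{AD} F.~Aurzada and S.~Dereich. Universality of the asymptotics of the one-sided exit problem for integrated processes. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013), 236--251.

\bibitem{BCS} M.~Bal\'azs, E.~Cator and T.~Sepp\"al\"ainen. Cube root fluctuations for the corner growth model associated to the exclusion process. {\em Electron. J. Probab.} 11 (2006), 1094--1132.

\bibitem{Evans} M.~R. Evans. Bose--Einstein condensation in disordered exclusion models and relation to traffic flow. {\em Europhys. Lett.} 36 (1996), 13--18.

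\bibitem{Gartner} J.~G\"artner. Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes. {\em Stochastic Process. Appl.} 27 (1988), 233--260.

\bibitem{GSS} S.~Gro{\ss}kinsky, G.~M. Sch\"utz and H.~Spohn. Condensation in the zero range process: stationary and dynamical properties. {\em J. Stat. Phys.} 113 (2003), 389--410.

\bibitem{KLMST} Y.~Kafri, E.~Levine, D.~Mukamel, G.~M. Sch\"utz and J.~T\"or\"ok. Criterion for phase separation in one-dimensional driven systems. {\em Phys. Rev. Lett.} 89 (2002), 035702.

\bibitem{KF} J.~Krug and P.~A. Ferrari. Phase transitions in driven diffusive systems with random rates. {\em J. Phys. A} 29 (1996), L465--L471.

\bibitem{Liggett} T.~M. Liggett. {\em Interacting Particle Systems.} Springer, 1985.

\bibitem{OEC-EPL} O.~J. O'Loan, M.~R. Evans and M.~E. Cates. Spontaneous jamming in one-dimensional systems. {\em Europhys. Lett.} 42 (1998), 137--142. arXiv:cond-mat/9712112.

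\bibitem{OEC} O.~J. O'Loan, M.~R. Evans and M.~E. Cates. Jamming transition in a homogeneous one-dimensional system: the bus route model. {\em Phys. Rev. E} 58 (1998), 1404--1418. arXiv:cond-mat/9712243.

\bibitem{RSS} N.~Rajewsky, T.~Sasamoto and E.~R. Speer. Spatial particle condensation for an exclusion process on a ring. {\em Physica A} 279 (2000), 123--142.

\bibitem{Sep} T.~Sepp\"al\"ainen. Existence of hydrodynamics for the totally asymmetric simple $K$-exclusion process. {\em Ann. Probab.} 27 (1999), 361--415.

\bibitem{SS} S.~Shneer and A.~Stolyar. Discrete-time TASEP with holdback. arXiv:1905.03860, 2019.

\bibitem{Takacs} L.~Tak\'acs. {\em Combinatorial Methods in the Theory of Stochastic Processes.} Wiley, 1967.

\end{thebibliography}

\end{document}
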